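\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\hh}{\widetilde{HH}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A short proof of the Batalin-Vilkovisky identity]
{A short proof of the Batalin-Vilkovisky identity for the string topology coproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen and Gan that the reduced
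Hochschild homology of a DG open Frobenius algebra is a Batalin-Vilkovisky
coalgebra. After dualizing, the defect of the Batalin-Vilkovisky identity
factors through the commutator with a cycle in the algebra
$A\langle t\rangle/(t^2)$, $dt=1$. A single derivation makes this commutator
null-homotopic, and yields both cocommutativity and the identity.
\end{abstract}

\maketitle

\centerline{\sf Table of Contents}
\begin{center}\footnotesize
\begin{tabular}{rl}
1. & {\tt Introduction.}\\
2. & {\tt The algebra of words.}\\
3. & {\tt The Batalin-Vilkovisky identity.}\\
4. & {\tt The Batalin-Vilkovisky coalgebra.}
\end{tabular}
\end{center}

\section{\bf Introduction}

For a closed oriented manifold, the homology of the free loop space relative to
the constant loops carries a coproduct, due to Sullivan \cite{Su}, which cuts a
loop where it returns to its base point. Chen and Gan \cite{CG} defined an
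algebraic counterpart of this coproduct on the reduced Hochschild homology of a
DG open Frobenius algebra. They proved that, together with Connes' operator, it
forms a Batalin-Vilkovisky coalgebra. Our purpose is to derive their theorem
from one homotopy, which is checked on one generator.

\subsection{}
The ground field is $\Q$ and differentials have degree $-1$. Commutators,
derivations and tensor products of maps obey the Koszul rule, and $\tau$ is the
signed flip of two tensor factors.

\begin{definition}[DG open Frobenius algebra]
A \emph{DG open Frobenius algebra} of degree $m$ is a cocommutative DG coalgebra
$(C,\Delta)$ with a DG commutative product $\mu:C\ot C\to C$ of degree $-m$
(so $\mu\tau=(-1)^m\mu$) such that
\begin{equation}\label{frob}
\Delta\mu=(\mu\ot1)(1\ot\Delta)=(1\ot\mu)(\Delta\ot1).
\end{equation}
\end{definition}

As in \cite{CG}, we assume that $C$ has a counit $\eps$ and a coaugmentation
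$\Q\hookrightarrow C$. It may be infinite dimensional, and $\mu$ need not have a
unit. We write $\Delta c=c'\ot c''$ and $\mu(c_1\ot c_2)=c_1c_2$, and put
$\ol C=\ker\eps\cong C/\Q$.

\subsection{}
The \emph{reduced Hochschild homology} $\hh_*(C)$ is the homology of
$$W=\bigoplus_{n\ge1}C\ot(\Sigma\ol C)^{\ot n}$$
under the differential $b$ below (for the direct product, see
Remark~\ref{completion}). Here $\Sigma\ol C$ consists of the symbols $[c]$, of
degree $|c|-1$, with $d[c]=-[dc]$. We call $n$ the \emph{length}, and set words
of length $0$ equal to zero. For $\omega=c_0[c_1|\cdots|c_n]$, let $\nu_i$ be the
degree of $[c_1|\cdots|c_i]$. The differential, Connes' operator and the
coproduct are
\begin{align*}
b\,\omega&=d\omega+\sum_{i=1}^n(-1)^{|c_0|+\nu_{i-1}+|c_i'|-1}
 c_0[c_1|\cdots|c_i'|c_i''|\cdots|c_n]\\
&\qquad+(-1)^{|c_0'|}c_0'\Big([c_0''|c_1|\cdots|c_n]
 -(-1)^{(|c_0''|-1)\nu_n}[c_1|\cdots|c_n|c_0'']\Big),\\
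B\,\omega&=\sum_{i=1}^n(-1)^{\nu_{i-1}(\nu_n-\nu_{i-1})}\eps(c_0)\,
 c_i[c_{i+1}|\cdots|c_n|c_1|\cdots|c_{i-1}],\\
\vee\omega&=\sum_{i=2}^{n-1}(-1)^{|c_0|+(1+|c_i|+|(c_0c_i)''|)\nu_{i-1}}
 (c_0c_i)'[c_1|\cdots|c_{i-1}]\ot(c_0c_i)''[c_{i+1}|\cdots|c_n].
\end{align*}
Let $V=W[1-m]$, and let $\sigma:W\to V$ be the shift map, of degree $m-1$. We
keep the names $b$, $B$, $\vee$ for $(-1)^{m-1}$ times the operators
$\sigma b\sigma^{-1}$, $\sigma B\sigma^{-1}$, $(\sigma\ot\sigma)\vee\sigma^{-1}$
on $V$. Then $\vee$ has degree $0$. The overall signs of $B$ and $\vee$ do not
affect the theorem.

\begin{definition}[Batalin-Vilkovisky coalgebra]
Given a coproduct $\vee$ and an operator $B$ of degree $1$, put
$\vee^2=(\vee\ot1)\vee$ and
\begin{equation}\label{J}
J=\vee^2B-(1+\rho+\rho^2)(\vee B\ot1)\vee
 +(B\ot1\ot1+1\ot B\ot1+1\ot1\ot B)\vee^2,
\end{equation}
where $\rho$ permutes three factors cyclically. A \emph{Batalin-Vilkovisky
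coalgebra} is a graded cocommutative, coassociative coalgebra with such an
operator $B$, satisfying $B^2=0$ and $J=0$.
\end{definition}

\subsection{}
We prove the main theorem of \cite{CG} in the following chain level form.

\begin{theorem}\label{main}
The coproduct $\vee:V\to V\ot V$ is a coassociative chain map. The maps
$\vee-\tau\vee$ and $J$ are null-homotopic, by homotopies that change the total
length by a bounded amount. Consequently $(\hh_*(C)[1-m],\vee,B)$ is a
Batalin-Vilkovisky coalgebra.
\end{theorem}

The gravity coalgebra on reduced cyclic homology is a formal consequence
\cite[\S6]{CG}, and we do not repeat that deduction.

\begin{remark}\label{completion}
In \cite{CG} the complex is the direct product over all lengths. This equals $W$
when $\ol C$ lies in degrees $\ge2$, as in the simply connected case. In general,
$\vee$ sends the direct product to the tensor square completed with respect to
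length, and the identities must be read in completed tensor powers. By the bound
on lengths, the homotopies of Theorem~\ref{main} extend to these completions. So
the theorem covers that version too.
\end{remark}

\begin{remark}
Two signs above differ from those printed in the preprint of \cite{CG}. The minus
sign in $d[c]=-[dc]$ is needed for $b^2=0$. The sign of $\vee^2B$ in \eqref{J} is
the one that makes $J=0$ the transpose of the seven-term identity for algebras,
which is the meaning stated in \cite{CG}.
\end{remark}

\subsection{}
Chen and Gan first build a Gerstenhaber coalgebra and then express its cobracket
through $B$. They use three homotopies, given by sums over two, four and three
indices, and verify each by matching terms. Abbaspour \cite[Theorem 6.1]{Ab}
proved the version for algebras, also by computing on Hochschild chains. Klamt
\cite{Kl} deduced that version from an action of a desuspended cactus operad, a
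stronger result that we do not recover. For finite dimensional symmetric
Frobenius algebras, Rivera and Wang \cite{RW} extended the structure to
Tate-Hochschild cohomology.

The proof below needs no bracket and no operad. Let $A$ be dual to $C$, and let
$R=A\langle t\rangle/(t^2)$ with $dt=1$. Hochschild chains are elements of
$R/[A,R]$. Multiplying by a cycle $x$ amounts to multiplying by a cycle $z\in R$
that commutes with $A$, and Connes' operator is the trace of a derivation
$D:R\to R\ot_AR$. The key observation is that the defect of the seven-term
identity at $(x,x,x)$ is, up to a scalar,
$$\tr\,\big([z,-]\ot[z,-]\big)Dx .$$
The derivation $t\mapsto tzt$ is a null-homotopy of $[z,-]$. This proves
commutativity and the seven-term identity together.

\begin{remark}
We have not seen this factorization elsewhere, but its ingredients are known. The
description of cyclic complexes by an odd variable $t$ with $dt=1$ is recorded in
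\cite[\S3]{GS}, and the operation $\tr D$ is of the kind called reduced
contraction there and in \cite{CBEG}. The map $N$ below is Higman's Casimir
operator \cite{Hi}; Casimir elements relate Hochschild chains to singular
cochains in \cite{RW}. The derivation $t\mapsto tzt$ is a form of Gerstenhaber's
homotopy \cite{Ger}, and corresponds to the cocommutativity homotopy of
\cite{CG}. Splitting $B$ of a product according to the factor that contains the
base point goes back to \cite{CS,Tr}. Signs are handled by the ``even rules''
principle of \cite{DM}.
\end{remark}

\subsection{}
Section 2 constructs the operations on $R/[A,R]$. Section 3 proves the two
identities that they satisfy. Section 4 identifies the operations with the
transposes of $b$, $B$ and $\vee$, and concludes the proof of Theorem~\ref{main}.

\section{\bf The algebra of words}

\subsection{}
In this section and the next, everything is linear over a commutative DG algebra
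$\Lambda$. Let $A$ be a commutative unital DG $\Lambda$-algebra, and let
$\gamma=\sum e\ot f\in A\ot_\Lambda A$ be a cycle of degree $-m$ such that
\begin{equation}\label{casimir}
\tau\gamma=(-1)^m\gamma,\qquad (a\ot1)\gamma=(1\ot a)\gamma\quad(a\in A).
\end{equation}
Adjoin to $A$ a noncommuting variable $t$ of degree $1$, and put
$$R=A\langle t\rangle/(t^2),\qquad dt=1 .$$
This is a DG algebra, since $d(t^2)=t-t=0$. It is spanned by the words
$a_0ta_1t\cdots ta_n$, in which the inner letters matter only modulo $\Lambda$. A
derivation of $R$ that vanishes on $A$ is a map of $A$-bimodules, and is
determined by its value on $t$.

For an $A$-bimodule $P$, we put $P_\natural=P/[A,P]$ and write $\equiv$ for
equality in $P_\natural$. In $R$, $R_\natural$ and $R\ot_AR$ we allow infinite
sums that have finitely many terms with each given number of $t$'s. All
operations below are applied to such sums term by term.

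\subsection{}
For an $A$-bimodule $P$, define $N:P\to P$, of degree $-m$, by
$$N(p)=\sum(-1)^{|f||p|}\,e\,p\,f .$$

\begin{lemma}\label{norm}
Let $P$ be a DG $R$-bimodule, and let $r\in R$, $p\in P$.

{\sf (i)} $N$ commutes, in the graded sense, with $d$ and with maps of
$A$-bimodules. It kills $[A,P]$, and its values commute with $A$.

{\sf (ii)} If $z\in R$ commutes with $A$, then $N(rz)=N(r)z$ and
$N(zr)=(-1)^{m|z|}zN(r)$.

{\sf (iii)} $N(r)\,p\equiv(-1)^{m(|r|+1)}\,r\,N(p)$. In particular, there is no
sign if $|r|=m$ or $|r|$ is odd.
\end{lemma}

\begin{proof}
An $A$-bimodule is a module over the commutative algebra $A\ot_\Lambda A$, and
$N$ is the action of the cycle $\gamma$. By \eqref{casimir}, $\gamma$ annihilates
$a\ot1-1\ot a$, which acts as $[a,-]$. This gives (i). For (ii), move $z$ past
$f$ or $e$. For (iii), move $e$ to the far right and use
$\tau\gamma=(-1)^m\gamma$:
\[
N(r)\,p\equiv(-1)^{m|r|}\sum(-1)^{|e||f|+|e||p|}\,r\,f\,p\,e
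 =(-1)^{m|r|+m}\,r\,N(p).\qedhere
\]
\end{proof}

By (i), the formula
$$x*y=x\,N(y)$$
defines a product on $R_\natural$, which satisfies the Leibniz rule for the
shifted degree $|x|-m$. It is associative, because $N(yN(w))=N(y)N(w)$ by (ii).

\subsection{}
Regard $R\ot_AR$ as an $R$-bimodule by the outer action. The map
$$\tr:R\ot_AR\to R_\natural,\qquad \tr(p\ot q)=(-1)^{|p||q|}qp,$$
is a chain map that vanishes on $[R,R\ot_AR]$. Let $D:R\to R\ot_AR$ be the
derivation of degree $1$ with
$$D(A)=0,\qquad Dt=t\ot t .$$
It respects the relation $t^2=0$, since $t$ kills $t\ot t$ on either side. We have
\begin{equation}\label{dD}
(dD+Dd)(r)=1\ot r-r\ot1,
\end{equation}
because both sides are derivations that vanish on $A$ and agree on $t$.

Since $D$ is a map of $A$-bimodules, we obtain an operator
$$\sB=\tr\circ D:R_\natural\to R_\natural .$$
By \eqref{dD}, it anticommutes with $d$. Also $\sB^2=0$: each word in $\sB x$
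begins and ends with $t$, and a second application of $\sB$ makes these two
$t$'s adjacent.

\section{\bf The Batalin-Vilkovisky identity}

\subsection{}
Fix a cycle $x\in R_\natural$ of degree $m$, and write $x^k$ for its powers under
$*$. By Lemma~\ref{norm}, $z=N(x)$ is a cycle of degree $0$ in $R$ that commutes
with $A$, and
\begin{equation}\label{mult}
y*x=yz,\qquad x*y=zy\qquad(y\in R_\natural).
\end{equation}

\begin{lemma}\label{powers}
For $k\ge0$, one has $\sB(x^{k+1})=(k+1)\tr(z^kDx)$.
\end{lemma}

\begin{proof}
Represent $x$ by an element of $R$, so that $x^{k+1}=xz^k$. Since
$Dz=(-1)^mN(Dx)$, the Leibniz rule gives
$$D(xz^k)=(Dx)z^k+\sum_{i+j=k-1}xz^i\,N(Dx)\,z^j .$$
The first term has trace $\tr(z^kDx)$. So does each of the other $k$ terms, since
by Lemma~\ref{norm} (iii) and (ii),
\[
\tr\big(z^jxz^i\,N(Dx)\big)=\tr\big(N(z^jxz^i)\,Dx\big)=\tr(z^kDx).\qedhere
\]
\end{proof}

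\subsection{}
Let $\alpha=[z,-]$, and let $h:R\to R$ be the derivation of degree $1$ with
$$h(A)=0,\qquad h(t)=tzt .$$
Like $D$, it respects $t^2=0$. Since $d(tzt)=zt-tz$, the derivations $dh+hd$ and
$\alpha$ agree on $t$. Both vanish on $A$, so
\begin{equation}\label{dh}
dh+hd=\alpha .
\end{equation}
Both $h$ and $\alpha$ are maps of $A$-bimodules. Hence they descend to
$R_\natural$, and so does
$$H=\tr\circ(h\ot\alpha)\circ D .$$

\begin{proposition}\label{key}
For any cycle $y\in R_\natural$, one has
\begin{equation}\label{comm}
x*y-y*x=d\,h(y).
\end{equation}
Moreover,
\begin{equation}\label{cubic}
\sB(x^3)-\tfrac32\big(\sB(x^2)*x+x*\sB(x^2)\big)+3\,x*\sB(x)*x=-3\,d\,H(x).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{comm} follows from \eqref{mult} and \eqref{dh}.

As $h(1)=\alpha(1)=0$, the map $h\ot\alpha$ kills the right side of \eqref{dD}.
Since $\alpha$ is a chain map, \eqref{dh} therefore gives
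$$dH-Hd=\tr\circ(\alpha\ot\alpha)\circ D .$$
Write $Dx=\sum p\ot q$ and $\beta_k=\tr(z^kDx)=\sum(-1)^{|p||q|}qz^kp$. Then
$$dH(x)=\sum(-1)^{|p||q|}(zq-qz)(zp-pz)
 =z\beta_1+\beta_1z-\beta_2-z\beta_0z .$$
By Lemma~\ref{powers}, $\beta_k=\sB(x^{k+1})/(k+1)$. Substituting this and using
\eqref{mult} gives \eqref{cubic}.
\end{proof}

\section{\bf The Batalin-Vilkovisky coalgebra}

\subsection{}
It remains to translate Proposition~\ref{key} into the notation of Section 1.
Suppose first that $C$ is finite dimensional. Let $\Lambda$ be any commutative DG
algebra, and let $A=\Hom(C,\Lambda)$ with the convolution product. Tensor
products of $\Lambda$-valued maps are evaluated by the Koszul rule, followed by
multiplication in $\Lambda$. Put $\gamma=\eps\mu\in A\ot_\Lambda A$. Applying
$a\ot\eps$ and $\eps\ot a$ to \eqref{frob} gives
\begin{equation}\label{amu}
a\circ\mu=\sum ae\ot f=(-1)^{m|a|}\sum e\ot fa\qquad(a\in A).
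\end{equation}
Together with the commutativity of $\mu$, this shows that $\gamma$ satisfies
\eqref{casimir}.

For $a\in A$, define $[a]:\Sigma\ol C\to\Lambda$ by $[a]([c])=(-1)^{|a|}a(c)$.
Write $a_0[a_1|\cdots|a_n]$ for the functional
$a_0\ot[a_1]\ot\cdots\ot[a_n]$ on $W$. The part of $R_\natural$ with $n+1$ letters
$t$ is a shifted copy of $A\ot(A/\Lambda)^{\ot n}$, and
$A/\Lambda=\Hom(\ol C,\Lambda)$. Hence
$$\phi=a_0[a_1|\cdots|a_n]\ \longmapsto\ \phi\,t:=a_0(ta_1)\cdots(ta_n)\,t$$
identifies $\Hom(W,\Lambda)$ with the part of $R_\natural$ having at least two
$t$'s. We identify $\chi\in\Hom(V,\Lambda)$ with $(\chi\sigma)t\in R_\natural$,
which has degree $|\chi|+m$.

\begin{lemma}\label{dictionary}
Under this identification,
$$d\chi=d_\Lambda\chi-(-1)^{|\chi|}\chi b,\qquad
\sB\chi=-(-1)^{|\chi|}\chi B,\qquad
\chi_1*\chi_2=(\chi_1\ot\chi_2)\vee .$$
\end{lemma}

\begin{proof}
It suffices to treat single words. In each formula, an odd closed scalar passes
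out of both sides with the same sign. After adjoining odd closed variables to
$\Lambda$ and multiplying letters by them, we may thus assume that
$\chi\sigma=\phi=a_0[a_1|\cdots|a_n]$ with $a_0$ even and $a_1,\dots,a_n$ odd, and
likewise for $\chi_1,\chi_2$. Then all the $[a_i]$ and $ta_i$ with $i\ge1$ are
even. We may also assume that $a_1,\dots,a_n$ vanish on $\Q\subset C$, since they
matter only modulo $\Lambda$.

Let $\psi=a[v]$ be a second such word, and abbreviate $\phi=a_0[u]$. The right
sides of the three formulas now correspond to the following functionals on $W$,
which are read off from the definitions in Section 1, using \eqref{amu} for the
last:
\begin{align*}
d_\Lambda\phi-\phi b&=(da_0)[u]-\sum_{i=1}^n a_0[a_1|\cdots|da_i|\cdots|a_n]
 +a_0a_1[a_2|\cdots|a_n]\\
&\qquad+\sum_{i=1}^{n-1}a_0[a_1|\cdots|a_ia_{i+1}|\cdots|a_n]
 -a_na_0[a_1|\cdots|a_{n-1}],\\
-\phi B&=-\sum_{i=0}^n1[a_{i+1}|\cdots|a_n|a_0|\cdots|a_i],\\
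(\phi\ot\psi)\vee&=\sum(-1)^{|f|}\,a_0ae\,[u|f|v].
\end{align*}
We compare these with the operations in $R_\natural$.

The first is $d(\phi t)$, because $d(ta_i)=a_i-t\,da_i$. Its last term comes from
differentiating the final $t$ and then moving the odd letter $a_n$ to the front,
past an odd word. For $n=1$, the two terms of length $0$ cancel because $A$ is
commutative.

The second is the trace of
$$D(\phi t)=\sum_{i=0}^n a_0(ta_1)\cdots(ta_i)\,t\ \ot\ (ta_{i+1})\cdots(ta_n)\,t,$$
in which both tensor factors are odd.

For the third, $\phi t$ is odd, so Lemma~\ref{norm} (iii) gives
$$(\phi t)*(\psi t)\equiv N(\phi t)\,\psi t=\sum(-1)^{|f|}\,ea_0[u|fa|v]\,t .$$
Finally, \eqref{amu} moves the even element $a$ from $f$ to $e$.
\end{proof}

\subsection{}
We now apply Proposition~\ref{key} to universal cycles. We write $\simeq$ for
chain homotopy.

\begin{proof}[Proof of Theorem~\ref{main}]
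Let $C$ be finite dimensional, and take $\Lambda=\Sym(V\oplus V\oplus V)$, the
free commutative DG algebra. The three inclusions $x,y,w:V\to\Lambda$ are chain
maps of degree $0$. By Lemma~\ref{dictionary}, they are cycles of degree $m$ in
$R_\natural$. The maps $x\ot y$, $x\ot y\ot w$ and $x\ot x\ot x$ have as images
direct summands of the complex $\Lambda$, which we identify with $V^{\ot2}$,
$V^{\ot3}$ and $\Sym^3V$. Then
$$x*y=\vee,\qquad y*x=\tau\vee,\qquad
(x*y)*w=(\vee\ot1)\vee,\qquad x*(y*w)=(1\ot\vee)\vee .$$
Since $*$ is associative and a product of cycles is a cycle, $\vee$ is a
coassociative chain map. Equation \eqref{comm} says that $\vee\simeq\tau\vee$.

Let $\pi:V^{\ot3}\to\Sym^3V$ be the projection. By Lemma~\ref{dictionary},
equation \eqref{cubic} says that
\begin{equation}\label{sym}
\pi\Big(\vee^2B-\tfrac32(\vee B\ot1+1\ot\vee B)\vee+3(1\ot B\ot1)\vee^2\Big)\simeq0 .
\end{equation}
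Since $\vee\simeq\tau\vee$, the map $\vee^2$ is invariant up to homotopy under
the symmetric group $S_3$, the map $(\vee B\ot1)\vee$ is invariant up to homotopy
under $\tau\ot1$, and $\pi(1\ot\vee B)\vee\simeq\pi(\vee B\ot1)\vee$. It follows
that the left side of \eqref{sym} is homotopic to $\pi J$. It also follows that
each of the three terms of \eqref{J} is $S_3$-invariant up to homotopy. As
averaging over $S_3$ factors through $\pi$, we conclude that
$$J\simeq\frac16\sum_{g\in S_3}gJ\simeq0 .$$
Counting $t$'s shows that the maps $h(y)$ and $H(x)$ lower the total length by
$2$ and $4$ respectively. Every homotopy just used is a finite linear combination
of composites of these with $\vee$, $B$, permutations and symmetrization. This
gives the bound on lengths.

Now let $C$ be arbitrary. Every finite subset of $C$ lies in a finite dimensional
graded subcoalgebra $C_0$, by the fundamental theorem on coalgebras
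\cite[Theorem 2.2.1]{Sw}. Replacing $C_0$ by $C_0+dC_0+\Q$, we may assume that it
is a coaugmented DG subcoalgebra. It is closed under the product, because
\eqref{frob} gives $c_1c_2=(-1)^{m|c_1'|}c_1'\,\eps(c_1''c_2)$. So $C$ is a
directed union of finite dimensional DG open Frobenius algebras. For two of
these, $C_0\subset C_1$, the restriction map
$\Hom(C_1,\Lambda)\to\Hom(C_0,\Lambda)$ is a map of DG algebras that preserves
$\gamma$, and it carries the universal cycles of $C_1$ to those of $C_0$. Hence
the homotopies for $C_1$ restrict to those for $C_0$, and together they define
the required homotopies for $C$.

Finally, $B^2=0$ and $bB+Bb=0$ by the corresponding identities for $\sB$. The
K\"unneth formula now gives the statement on homology.
\end{proof}

\end{document}
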